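# A short proof of the chiral Potts order parameter formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of the formula $\mathcal M_r=(1-k'^2)^{r(N-r)/2N^2}$, in the ground-state form established by Au-Yang and Perk. The matrix elements of the spin operator are the coefficients of one multi-affine polynomial. Two selection rules make this polynomial vanish to high order at two points, and a short induction shows that this determines it. Its value on the ground states is a Vandermonde determinant.

## 1. Statement and background

Let $N,L\ge2$ and $\omega=e^{2\pi i/N}$. We write $k\in(0,1)$ for the modulus usually called $k'$. On $\mathbb C^N$ let $Z|\sigma\rangle=\omega^\sigma|\sigma\rangle$ and $X|\sigma\rangle=|\sigma+1\rangle$. The Fourier basis $|\hat n\rangle=N^{-1/2}\sum_\sigma\omega^{-n\sigma}|\sigma\rangle$ satisfies $X|\hat n\rangle=\omega^n|\hat n\rangle$ and $Z|\hat n\rangle=|\widehat{n-1}\rangle$.

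On $(\mathbb C^N)^{\otimes L}$ define Hermitian operators
$$
A|\sigma\rangle=\frac1N\sum_{j=1}^L\big((\sigma_j-\sigma_{j+1})\bmod N\big)\,|\sigma\rangle,
\qquad
B|\hat n\rangle=\frac1N\sum_{j=1}^L(n_j\bmod N)\,|\hat n\rangle ,
$$
where $\sigma_{L+1}=\sigma_1$ and residues lie in $\{0,\dots,N-1\}$. Up to a factor $2N$ and an additive constant, $H=A+kB$ is the superintegrable chiral Potts Hamiltonian [GR; B09, §2].

Both $A$ and $B$ preserve the space of *charge* $Q\in\{0,\dots,N-1\}$, on which $X_1\cdots X_L=\omega^Q$. In this space the kernel of $A$ is spanned by
$$
\Omega_Q=N^{-1/2}\sum_\sigma\omega^{-Q\sigma}|\sigma,\dots,\sigma\rangle
=N^{(1-L)/2}\sum_{n_1+\dots+n_L\equiv Q}|\hat n\rangle. \tag{1}
$$
The *ground-state sector* $V_Q$ is the smallest subspace containing $\Omega_Q$ and invariant under $A$ and $B$. Let $\psi_Q$ be the unit eigenvector of $H|_{V_Q}$ with lowest eigenvalue, with phase chosen so that $\langle\Omega_Q,\psi_Q\rangle>0$. Section 2 shows that it is well defined.

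**Theorem.** *Let $N\ge2$, $0<r<N$ and $0<k<1$. There is $\rho<1$ such that, for every $Q$ modulo $N$,*
$$
\langle\psi_{Q-r},Z_1^r\psi_Q\rangle=(1-k^2)^{r(N-r)/(2N^2)}+O(\rho^L)\qquad(L\to\infty).
$$

### Relation to the lattice model

The operator $H$ is a logarithmic derivative of the commuting superintegrable transfer matrices. Up to scalars, it has just one analytic branch of charge-$Q$ eigenvectors starting from $\Omega_Q$ at $k=0$, namely $\psi_Q$. Thus $\psi_Q$ is the eigenvector $\mathcal Y^Q_{\max}$ of Au-Yang and Perk [AP], up to normalization and the convention $Q\leftrightarrow N-Q$. Their inner products between different charges, taken in edge variables, are matrix elements of $Z_1^{\pm r}$. Their expression [AP, (1.17)] for the spontaneous magnetization of the integrable chiral Potts model is therefore
$$
\mathcal M_r^2=\lim_{L\to\infty}\frac1N\sum_Q\big|\langle\psi_{Q-r},Z_1^r\psi_Q\rangle\big|^2. \tag{2}
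$$
Their main result is that each summand tends to $(1-k^2)^{r(N-r)/N^2}$. The Theorem gives this for all parameters.

In [AP], expression (2) is obtained from the pair correlation using $Z$-invariance [B78] and the dominance of the ground-state sectors. All the algebraic derivations rest on this reduction. We take (2) as the definition of $\mathcal M_r$ and do not reprove the reduction. Section 6 also derives the formula for a spin expectation with fixed boundary conditions, with no dominance assumption.

### Earlier proofs

The formula was conjectured by Albertini, McCoy, Perk and Tang [AMPT]. Baxter [B05] derived it from functional relations under analyticity assumptions. Three algebraic routes followed.

* Baxter [B09] found two commutation relations for the spin operator and conjectured their solution. He converted the resulting sum over subsets into a determinant [B10b], which he evaluated using Cauchy matrices and a Wiener–Hopf factorization [B10a].
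* Iorgov, Shadura, Tykhyy, Pakuliak and von Gehlen [I] gave the most direct route I know. They prove uniqueness for Baxter's relations by rank estimates, verify the solution by analysing poles and degrees, and then carry out the sum over subsets. Their uniqueness theorem is for generic parameters, and they conjecture that the parameters of the chain are not exceptional [I, §3.3]. They take the structure of $V_Q$ from earlier work.
* Au-Yang and Perk [AP] use their explicit loop-algebra eigenvectors and an identity proved in a separate paper [AP2]. They then finish by Baxter's method.

### What is new

The formula is known, and the contribution is the proof. We keep Baxter's relations but read them as orders of vanishing of a polynomial. Uniqueness then follows from one substitution, and holds at the actual parameters of the chain. Existence follows from column operations. The overlap is a Vandermonde determinant, so no sum over subsets has to be evaluated. This argument occupies Sections 3 and 4.

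Section 2 gives short proofs of the known facts about $V_Q$ that earlier derivations quote. As a result, the proof uses only linear algebra, the representations of $\mathfrak{su}(2)$ and the residue theorem.

## 2. The ground-state sectors

Put $f(z)=1+z+\dots+z^{N-1}$ and define polynomials $p_Q$ by
$$
f(z)^L=\sum_{Q=0}^{N-1}z^Qp_Q(z^N),\qquad m_Q:=\deg p_Q=\Big\lfloor\frac{(N-1)L-Q}{N}\Big\rfloor .
$$
The first lemma is a form of a standard interlacing property (compare [J, §2]).

**Lemma 1.** *Every negative zero of $p_0p_1\cdots p_{N-1}$ is simple.*

*Proof.* Extend $p_n$ to all $n\in\mathbb Z$ by $p_{n-N}(w)=wp_n(w)$. Let $q_n$ be the same sequence for $L+1$. The identities
$$(1-z)f^{L+1}=(1-z^N)f^L,\qquad Lzf^{L+1}=(1-z^N)\,z(f^L)'+LNz^Nf^L$$
give
$$
q_n-q_{n-1}=(1-w)p_n,\qquad Lq_{n-1}=(1-w)(np_n+Nwp_n')+LNwp_n. \tag{3}
$$

Fix $w<0$. We claim that for some $j$ we have $p_j\ge0$ and $p_{j+1},\dots,p_{j+N-1}>0$. For $L=1$, take $j=0$. If the claim holds for $L$, then (3) gives
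$$wq_{j+N-1}=q_{j-1}\le q_j<q_{j+1}<\dots<q_{j+N-1},$$
so $q_{j+N-1}>0$. Since $q_{n+N}=q_n/w$, the first index $i\ge j$ with $q_i\ge0$ satisfies the claim for $L+1$.

Hence, for every $L$, at most one of any $N$ consecutive terms vanishes at $w$. If $p_n=p_n'=0$ at $w$, then (3) gives $q_{n-1}=q_n=0$, which is impossible. ∎

The next lemma is the known structure of $V_Q$, which goes back to [GR, B89, D]. We prove it directly.

**Lemma 2.** *The zeros of $p_Q$ have the form $w_j=-\cot^2(\theta_j/2)$ with $0<\theta_j<\pi$. There is a unitary identification $V_Q=(\mathbb C^2)^{\otimes m_Q}$ under which $\Omega_Q=\binom10^{\otimes m_Q}$ and*
$$
A=\sum_ja_j,\quad B=\frac QN+\sum_jb_j,\qquad
a_j=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
b_j=\frac12\begin{pmatrix}1-\cos\theta_j&-\sin\theta_j\\-\sin\theta_j&1+\cos\theta_j\end{pmatrix},
$$
*where $a_j$ and $b_j$ act on the $j$th factor.*

*Proof.* We work in the space of charge $Q$.

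*Step 1: commutation relations.* Each term of $B$ changes only one spin. It therefore changes only two of the residues in $A$, and preserves their sum modulo $N$. That sum lies in $[0,2N-2]$, so $A$ changes by $0$ or $\pm1$. Thus
$$B=E+D+F,\qquad [A,E]=E,\quad[A,D]=0,\quad F=E^*,\quad D=D^*.$$
Each term of $A$ is a polynomial in some $Z_jZ_{j+1}^{-1}$, so it preserves $n_j+n_{j+1}$ modulo $N$. By the same argument it changes $B$ by $0$ or $\pm1$. This gives the Dolan–Grady relation $[B,[B,[B,A]]]=[B,A]$.

Put $C=[E,F]$. The relation reads
$$\big[E+D+F,\ 2C-[D,E]+[D,F]\big]=F-E.$$
Its components of degree $2$, $1$ and $0$ under $\operatorname{ad}A$ give
$$
[E,[D,E]]=0,\qquad 2[C,E]=E-[D,[D,E]],\qquad [D,C]=0. \tag{4}
$$

*Step 2: commuting copies of $\mathfrak{su}(2)$.* The Hermitian operators $A,D,C$ commute. Write $E=\sum_cE_c$ with $c$ real, $E_c\ne0$ and $[D,E_c]=cE_c$. Put $F_c=E_c^*$. Then $[A,E_c]=E_c$, and (4) gives $2[C,E_c]=(1-c^2)E_c$. So $E_c$ has joint eigenvalue $(c,c^2)$ under $\operatorname{ad}D$ and $\operatorname{ad}(A-2C)$.

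For $c\ne c'$, the joint eigenvalue $(c+c',c^2+c'^2)$ determines $\{c,c'\}$. Likewise $(c-c',c^2-c'^2)$ is nonzero and determines $(c,c')$. Separating joint eigenvalues in
$$0=[E,[D,E]]=\sum_{c<c'}(c'-c)[E_c,E_{c'}],\qquad C=\sum_{c,c'}[E_c,F_{c'}]$$
therefore gives $[E_c,E_{c'}]=[E_c,F_{c'}]=0$ for $c\ne c'$.

It follows that $C_c=[E_c,F_c]$ satisfies $2[C_c,E_c]=(1-c^2)E_c$. A nonzero nilpotent operator is not normal, so $C_c\neq0$ and
$$0<2\operatorname{tr}C_c^2=(1-c^2)\operatorname{tr}E_cF_c.$$
Thus $c=\cos\theta$ with $0<\theta<\pi$. The operators
$$J_c^+=-2E_c/\sin\theta,\qquad J^-_c=-2F_c/\sin\theta,\qquad J^z_c=2C_c/\sin^2\theta$$
form mutually commuting $\mathfrak{su}(2)$ triples. Both $A-\sum_c J_c^z$ and $D-\sum_c cJ^z_c$ commute with all of them.

*Step 3: the representation.* Since $A\ge0$ and $\Omega_Q$ spans its kernel, $\Omega_Q$ is killed by every $J^-_c$ and is an eigenvector of $D$ and of every $J^z_c$. So $V_Q$ is a tensor product of irreducible representations, of spins $n_c/2$ say, with lowest weight vector $\Omega_Q$.

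Realize spin $n_c/2$ as the symmetric tensors in $(\mathbb C^2)^{\otimes n_c}$. Then $A=\sum a_j$ and $B=\kappa+\sum b_j$ for a constant $\kappa$, with each angle repeated $n_c$ times. For $w>0$, compute $\langle\Omega_Q,w^B\Omega_Q\rangle$ both from (1) and from this description:
$$
N^{1-L}w^{Q/N}p_Q(w)=w^\kappa\prod_c\Big(\frac{1+c}2+\frac{1-c}2\,w\Big)^{n_c}.
$$
As $p_Q(0)\neq0$, we get $\kappa=Q/N$. The zeros of $p_Q$ are the negative numbers $-(1+c)/(1-c)$, with multiplicities $n_c$. Lemma 1 gives $n_c\le1$. ∎

**The ground state.** Put
$$\alpha=1-k,\qquad\beta=1+k,\qquad t_j=\tan\frac{\theta_j}2,\qquad \varepsilon_je^{i\phi_j}=1+ke^{i\theta_j},$$
so that $\alpha<\varepsilon_j<\beta$ and $0<\phi_j<\pi/2$. Then
$$
a_j+kb_j=\frac\beta2-\frac{\varepsilon_j}2\begin{pmatrix}\cos\phi_j&\sin\phi_j\\ \sin\phi_j&-\cos\phi_j\end{pmatrix},
\qquad\text{so}\qquad
\psi_Q=\bigotimes_j\binom{\cos(\phi_j/2)}{\sin(\phi_j/2)}. \tag{5}
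$$
Define
$$w(\lambda)=\frac{\lambda^2-\alpha^2}{\lambda^2-\beta^2}.$$
From $\varepsilon_j^2=1+2k\cos\theta_j+k^2$ we get $w_j=-t_j^{-2}=w(\varepsilon_j)$ and $\cos\phi_j=(\varepsilon_j^2+\alpha\beta)/(2\varepsilon_j)$. Hence
$$
\cos^2\frac{\phi_j}2=\frac{(\varepsilon_j+\alpha)(\varepsilon_j+\beta)}{4\varepsilon_j},\qquad
\tan\frac{\phi_j}2=t_j\,\frac{\varepsilon_j-\alpha}{\varepsilon_j+\beta}=\frac1{t_j}\,\frac{\beta-\varepsilon_j}{\varepsilon_j+\alpha}. \tag{6}
$$

## 3. A polynomial determined by its vanishing

A polynomial is *multi-affine* if it has degree at most one in each variable. It *vanishes to order $n$* at a point if its Taylor expansion there has no terms of degree less than $n$. Write $\mathbf 1=(1,\dots,1)$ and $\Delta(y)=\prod_{i<j}(y_j-y_i)$.

**Lemma 3.** *Let $\mathbf w=(w_1,\dots,w_\mu)$ have distinct entries, and put $d=\lfloor\mu/2\rfloor$ and $d'=\mu-1-d$. Suppose that $K(x_1,\dots,x_\mu)$ is multi-affine and homogeneous of degree $d$, and that it vanishes to order $d$ at $\mathbf 1$ and to order $d'$ at $\mathbf w$. Then $K$ is a constant multiple of*
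$$
\mathcal D(x)=\det\big[\,1,\ w_j,\ \dots,\ w_j^{d'}\ \big|\ x_j,\ x_jw_j,\ \dots,\ x_jw_j^{d-1}\,\big]_{j=1}^{\mu}.
$$

*Proof.* We first check that $\mathcal D$ has the stated properties. It is multi-affine and homogeneous of degree $d$. Note that $d-1\le d'\le d$. By subtracting columns of the first block, we may replace $x_j$ by $x_j-1$ in all $d$ columns of the second block. Alternatively, we may replace $x_j$ by $x_j-w_j$ in the first $d'$ of them. This gives both orders of vanishing. Also $\mathcal D\neq0$, because by Laplace expansion the coefficient of $\prod_{i\in I}x_i$, for $|I|=d$, is
$$
\Delta(\mathbf w)\Big/\prod_{i\in I,\ j\notin I}(w_i-w_j). \tag{7}
$$

It remains to show that the space of such $K$ has dimension at most one. We use induction on $\mu$. For $\mu=1$, $K$ is constant.

Let $\mu\ge2$. Only terms of degree $d$ survive in $K(\mathbf 1+x)$, so $K(\mathbf 1+x)=K(x)$. By homogeneity, $K$ is invariant under all translations along $\mathbf 1$. Put $\tilde w_j=w_j-w_\mu\ne0$ for $j<\mu$, and define
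$$
\tilde K(y_1,\dots,y_{\mu-1})=y_1\cdots y_{\mu-1}\,K\Big(\frac{\tilde w_1}{y_1},\dots,\frac{\tilde w_{\mu-1}}{y_{\mu-1}},0\Big).
$$
Translation invariance makes the linear map $K\mapsto\tilde K$ injective. The polynomial $\tilde K$ has the following properties.

* It is multi-affine and homogeneous of degree $\mu-1-d=d'$.
* It vanishes to order $d'$ at $\mathbf 1$, because $K$ does so at $\mathbf w-w_\mu\mathbf 1$.
* It vanishes to order $d-1$ at $\tilde{\mathbf w}$, because $K$ does so at $(1,\dots,1,0)$. Indeed, $K(x)=K(x-\mathbf 1)$ is a combination of products of $d$ distinct factors $x_j-1$, and at most one factor in each product involves $x_\mu$.

Since $d'=\lfloor(\mu-1)/2\rfloor$ and $d-1=\mu-2-d'$, these are the hypotheses for $\mu-1$ variables and the point $\tilde{\mathbf w}$. ∎

## 4. The overlap at finite $L$

Taking adjoints exchanges the two charges and replaces $r$ by $N-r$. It is therefore enough to treat
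$$M=\langle\psi_P,Z_1^r\psi_Q\rangle,\qquad 0\le P<Q\le N-1,\quad r=Q-P.$$

Number the tensor factors of $V_P$ by $\mathcal P=\{1,\dots,m_P\}$ and those of $V_Q$ by $\mathcal Q=\{m_P+1,\dots,\mu\}$, where $\mu=m_P+m_Q\ge1$. The idea of treating the two sets of factors together comes from [I]. Since $\delta:=m_P-m_Q$ is $0$ or $1$, we have $d=m_Q$ and $d'=m_P-1$. By Lemmas 1 and 2, the numbers $w_1,\dots,w_\mu$ are distinct.

The operator $Z_1^r$ is diagonal in the spin basis, and it replaces $n_1$ by $n_1-r$ in the Fourier basis. This gives Baxter's two selection rules [B09]:

* **(A)** $Z_1^r$ preserves the eigenvalue of $A$.
* **(B)** $Z_1^r$ changes the eigenvalue of $B$ by $-r/N$ or $1-r/N$.

Let $S$ be the $2^{m_P}\times2^{m_Q}$ block of $Z_1^r$ from $V_Q$ to $V_P$, in the bases of Lemma 2. Define
$$
K(x)=\Big(\bigotimes_{i\in\mathcal P}(1,\ t_ix_i)\Big)\;S\;\Big(\bigotimes_{j\in\mathcal Q}\binom{-t_jx_j}{1}\Big).
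$$

**Lemma 4.** *$K$ is a constant multiple of $\mathcal D$.*

*Proof.* Clearly $K$ is multi-affine. Consider a matrix element of $S$ with $\sum a_i=n$ on the left and $\sum a_j=n'$ on the right. It multiplies a monomial of degree $n+(d-n')$. By (A) only $n=n'$ occurs, so $K$ is homogeneous of degree $d$.

The eigenvectors of the real symmetric matrix $b_j$ are $\xi_0=(1,t_j)$ and $\xi_1=(-t_j,1)$, with eigenvalues $0$ and $1$. Dropping the index $j$ and using $w=-t^{-2}$, we have
$$
(1,tx)=\frac{(x-w)\,\xi_0+t^{-1}(x-1)\,\xi_1}{1-w},\qquad
(-tx,1)=\frac{(x-w)\,\xi_1-t^{-1}(x-1)\,\xi_0}{1-w}.
$$
Expand $K$ accordingly. A term with $\sum b_i=n$ on the left and $\sum b_j=n'$ on the right contains $n+(d-n')$ factors $x_j-1$. Each remaining variable contributes a factor $x_j-w_j$. By (B) and Lemma 2, only $n-n'\in\{0,1\}$ occurs. So every nonzero term has at least $d$ factors of the first kind and at least $\mu-d-1=d'$ of the second. Lemma 3 applies. ∎

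Now let $s_j=1$ on $\mathcal P$ and $s_j=-1$ on $\mathcal Q$, and choose
$$\lambda_j=s_j\varepsilon_j,\qquad x_j=\frac{\lambda_j-\alpha}{\lambda_j+\beta}.$$
Then $w_j=w(\lambda_j)$. By (6), each vector in the definition of $K(x)$ is proportional to $(1,\tan(\phi_j/2))$.

Let $x^0$ be $x$ with its $\mathcal P$-coordinates replaced by $0$. Since $Z_1^r$ is unitary and maps $\Omega_Q$ to $\Omega_P$, we have $K(x^0)=\prod_{j\in\mathcal Q}(-t_jx_j)\ne0$. Hence (5) and Lemma 4 give
$$
M=\frac{\mathcal D(x)}{\mathcal D(x^0)}\ \prod_{j=1}^\mu\cos\frac{\phi_j}2 . \tag{8}
$$

Multiply row $j$ of both determinants by $(\lambda_j^2-\beta^2)^{d'}(\lambda_j+\beta)^{1-\delta}$. The polynomials $(y-\alpha^2)^i(y-\beta^2)^{n-i}$, for $0\le i\le n$, form a basis of the polynomials of degree at most $n$. So column operations within each block, the same for both determinants, turn the rows into
$$
\big[\,u,\ u\lambda^2,\ \dots,\ u\lambda^{2d'}\ \big|\ v,\ v\lambda^2,\ \dots,\ v\lambda^{2d-2}\,\big]_{\lambda=\lambda_j},
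$$
where
$$u(\lambda)=(\lambda+\beta)^{1-\delta},\qquad v(\lambda)=(\lambda-\alpha)(\lambda-\beta)^\delta.$$

In the denominator, the second block is replaced by zeros in the rows $j\in\mathcal P$. That determinant is block triangular and equals
$$\Delta\big((\varepsilon_i^2)_{i\in\mathcal P}\big)\,\Delta\big((\varepsilon_j^2)_{j\in\mathcal Q}\big)\prod_{i\in\mathcal P}u(\varepsilon_i)\prod_{j\in\mathcal Q}v(-\varepsilon_j).$$

The numerator is $\pm2^d\Delta(\lambda_1,\dots,\lambda_\mu)$:

* If $\delta=0$, the pair $(u,v)$ is obtained from $(1,\lambda)$ by a matrix of determinant $\alpha+\beta=2$.
* If $\delta=1$, then $u=1$ and $v=\lambda^2-2\lambda+\alpha\beta$. Subtracting columns of the first block replaces $v$ by $-2\lambda$.

The differences $\varepsilon_i-\varepsilon_j$ cancel in the quotient. Squaring (8) and using (6), we obtain
$$
M^2=2^{-\delta}\prod_j\big[(\varepsilon_j+\alpha)(\varepsilon_j+\beta)^{2\delta-1}\big]^{s_j}\ \prod_{i,j}(\varepsilon_i+\varepsilon_j)^{-s_is_j}.
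$$
The last product runs over all ordered pairs, including $i=j$.

If $\delta=1$, append one more index, with $\varepsilon_{\mu+1}=\beta$ and $s_{\mu+1}=-1$. In both cases the formula then becomes
$$
\boxed{\,M^2=\prod_j\Big(\frac{\varepsilon_j+\alpha}{\varepsilon_j+\beta}\Big)^{s_j}\ \prod_{i,j}(\varepsilon_i+\varepsilon_j)^{-s_is_j}.\,} \tag{9}
$$
This is the finite-size formula of [B10a, (4.24)] and [AP, §3.6]. In particular, $M$ is real and nonzero. By (5), $M$ is continuous in $k$ and tends to $1$ as $k\to0$. So $M>0$.

## 5. The limit $L\to\infty$

Put $\gamma=r/N$. We start from an estimate used by Baxter [B10a, §5]. For $w\notin(-\infty,0]$, let $z=w^{1/N}$ be the principal root. Then
$$z^Qp_Q(w)=\frac1N\sum_{n=0}^{N-1}\omega^{-nQ}f(\omega^nz)^L.$$
Because $|\arg z|<\pi/N$, we have $f(z)\ne0$ and
$$\Big|\frac{f(\omega^nz)}{f(z)}\Big|=\frac{|1-z|}{|1-\omega^nz|}<1\qquad(0<n<N).$$
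So on each compact subset of $\mathbb C\setminus(-\infty,0]$ there is $\rho<1$ such that
$$p_P(w)/p_Q(w)=w^\gamma\big(1+O(\rho^L)\big). \tag{10}$$

Fix a circle $\Gamma$ in the half-plane $\operatorname{Re}\lambda>0$ that surrounds $[\alpha,\beta]$. In this half-plane, $w(\lambda)\in(-\infty,0]\cup\{\infty\}$ only when $\lambda\in[\alpha,\beta]$. Thus (10) applies near $\Gamma$ to
$$G(\lambda)=p_P(w(\lambda))/p_Q(w(\lambda)).$$
Cauchy's estimate then gives $G'/G=\gamma\,w'/w+O(\rho^L)$ on $\Gamma$.

The zeros and poles of $G$ in the half-plane are exactly the $\varepsilon_j$, with orders $s_j$. The appended index accounts for the pole at $\beta$ when $\delta=1$. The function $w(\lambda)$ has there only a simple zero at $\alpha$ and a simple pole at $\beta$. Therefore, for every $h$ holomorphic in the half-plane,
$$
\sum_js_jh(\varepsilon_j)=\frac1{2\pi i}\oint_\Gamma h\,\frac{G'}G\,d\lambda
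=\gamma\big(h(\alpha)-h(\beta)\big)+O\big(\rho^L\max_\Gamma|h|\big). \tag{11}
$$

We apply (11) twice. Put
$$\ell(\lambda)=\log(\lambda+\alpha)-\log(\lambda+\beta),\qquad g(\lambda)=\sum_js_j\log(\lambda+\varepsilon_j).$$
Taking $h=\log(\lambda+\,\cdot\,)$ gives $g=\gamma\ell+O(\rho^L)$, uniformly on and inside $\Gamma$. Taking $h=\ell-g$ and using (9) then gives
$$
\log M^2=\sum_js_j\,(\ell-g)(\varepsilon_j)=\gamma(1-\gamma)\big(\ell(\alpha)-\ell(\beta)\big)+O(\rho^L).
$$
Finally,
$$\ell(\alpha)-\ell(\beta)=\log\frac{4\alpha\beta}{(\alpha+\beta)^2}=\log(1-k^2).$$
Since $M>0$ and $\gamma(1-\gamma)=r(N-r)/N^2$, the Theorem follows. ∎

## 6. Two by-products

Neither of these is needed for the Theorem.

**All matrix elements between the two sectors.** Take $I\subset\mathcal P$ and $J\subset\mathcal Q$ with $|I|=|J|$, and put $\bar I=\mathcal P\setminus I$ and $\bar J=\mathcal Q\setminus J$. Let $S_{I,J}$ be the entry of $S$ between the basis vectors with $a_j=1$ exactly on $I$ and on $J$. Write $(I|J)=\prod_{i\in I,\,j\in J}(w_i-w_j)$. Comparing the coefficients of $\prod_{j\in I\cup\bar J}x_j$ and $\prod_{j\in\mathcal Q}x_j$ by Lemma 4 and (7) gives
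$$
S_{I,J}=\frac{\prod_{j\in J}t_j}{\prod_{i\in I}t_i}\cdot\frac{(I|\bar J)\,(J|\bar I)}{(I|\bar I)\,(J|\bar J)}.
$$
This is the Proposition of [AP, §3], written in orthonormal bases.

**Fixed boundary spins.** Let $\tau$ be a fixed positive multiple of $L$, and put $\chi=e^{-\tau H}|0,\dots,0\rangle$ in the spin basis. Baxter's fixed-boundary magnetization [B10a, (1.7)] satisfies
$$
\lim_{L\to\infty}\frac{\langle\chi,Z_1^r\chi\rangle}{\langle\chi,\chi\rangle}=(1-k^2)^{r(N-r)/(2N^2)}.
$$

To prove this, write $|0,\dots,0\rangle=N^{-1/2}\sum_Q\Omega_Q$. By (5) and (6),
$$e^{-\tau H}\Omega_Q=\kappa_Q(\psi_Q+\eta_Q),\qquad\|\eta_Q\|^2\le(1+e^{-2\tau\alpha})^L-1\to0.$$
Here $\log\kappa_Q=-\tau kQ/N+\sum_jh(\varepsilon_j)$, where the sum runs over the factors of $V_Q$ and
$$h(\lambda)=\frac\tau2(\lambda-\beta)+\frac12\log\frac{(\lambda+\alpha)(\lambda+\beta)}{4\lambda}.$$
Since $h(\beta)=0$ and $h(\alpha)=-\tau k$, equation (11) gives $\log(\kappa_P/\kappa_Q)=O(L\rho^L)$. Hence the distance between $\chi/\|\chi\|$ and $N^{-1/2}\sum_Q\psi_Q$ tends to zero, and the Theorem gives the limit.

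## References

[AMPT] G. Albertini, B. M. McCoy, J. H. H. Perk, S. Tang, *Excitation spectrum and order parameter for the integrable N-state chiral Potts model*, Nucl. Phys. B 314 (1989) 741–763.

[AP] H. Au-Yang, J. H. H. Perk, *Spontaneous magnetization of the integrable chiral Potts model*, arXiv:1003.4805.

[AP2] H. Au-Yang, J. H. H. Perk, *Superintegrable chiral Potts model: proof of the conjecture for the coefficients of the generating function G(t,u)*, arXiv:1108.4713.

[B78] R. J. Baxter, *Solvable eight-vertex model on an arbitrary planar lattice*, Phil. Trans. R. Soc. A 289 (1978) 315–346.

[B89] R. J. Baxter, *Superintegrable chiral Potts model: thermodynamic properties, an "inverse" model, and a simple associated Hamiltonian*, J. Stat. Phys. 57 (1989) 1–39.

[B05] R. J. Baxter, *The order parameter of the chiral Potts model*, J. Stat. Phys. 120 (2005) 1–36.

[B09] R. J. Baxter, *Some remarks on a generalization of the superintegrable chiral Potts model*, arXiv:0906.3551.

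[B10a] R. J. Baxter, *Spontaneous magnetization of the superintegrable chiral Potts model: calculation of the determinant $D_{PQ}$*, arXiv:0912.4549.

[B10b] R. J. Baxter, *Proof of the determinantal form of the spontaneous magnetization of the superintegrable chiral Potts model*, arXiv:1001.0281.

[D] B. Davies, *Onsager's algebra and superintegrability*, J. Phys. A 23 (1990) 2245–2261.

[GR] G. von Gehlen, V. Rittenberg, *$Z_n$-symmetric quantum chains with an infinite set of conserved charges and $Z_n$ zero modes*, Nucl. Phys. B 257 (1985) 351–370.

[I] N. Iorgov, V. Shadura, Yu. Tykhyy, S. Pakuliak, G. von Gehlen, *Spin operator matrix elements in the superintegrable chiral Potts quantum chain*, arXiv:0912.5027.

[J] K. Jochemko, *On the real-rootedness of the Veronese construction for rational formal power series*, arXiv:1602.09139.

[RV] R. Rimányi, A. Varchenko, *Conformal blocks in the tensor product of vector representations and localization formulas*, arXiv:0911.3253.

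[V] A. Varchenko, *A Selberg integral type formula for an $\mathfrak{sl}_2$ one-dimensional space of conformal blocks*, arXiv:0810.3355.

**Credit for Lemma 3.** The space of polynomials in Lemma 3 is known in another setting as the space of level-one $\mathfrak{sl}_2$ conformal blocks. Its dimension and explicit generators appear in [V, RV], and coefficients of the form (7) appear in [I, (30)]. The proof given here uses none of these results.
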